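\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\bs}{\boldsymbol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[A Hartogs Theorem for Tau Functions]{The Multicomponent KP Hierarchy: Separate Fay Identities and a Hartogs Theorem for Tau Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functions that satisfy the KP hierarchy in each of several families of time variables separately. No charge variables and no equations coupling the families are assumed. For two families we obtain a complete classification. Up to a gauge factor and a change of sign, such a function is either a tau function of the two-component KP hierarchy, or a one-component tau function evaluated on the sum of the two families after a change of local coordinate. For $N$ families we show that, under explicit rank conditions which hold for general $N$-component tau functions, it is a tau function of the $N$-component KP hierarchy up to a gauge factor and signs. In that case the first of the four sets of differential Fay identities, imposed in a single charge sector, generates the whole multicomponent hierarchy.
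\end{abstract}

\maketitle

\section{Introduction}

A solution of the KP hierarchy \cite{DKJM} is encoded by a tau function of one infinite family of times $t=(t_1,t_2,\ldots)$. The $N$-component KP hierarchy \cite{DJKM,KL} has $N$ such families $\bs t=(\bs t_1,\ldots,\bs t_N)$, and its tau function $\tau(\bs s,\bs t)$ depends in addition on a vector $\bs s$ of integer charges. The case $N=2$ is equivalent to the two-dimensional Toda hierarchy \cite{UT}.

Takasaki and Takebe \cite{TT1} showed that the KP hierarchy is equivalent to one differential Fay identity. In \cite{TT2} they found four sets of such identities for the multicomponent hierarchy. Teo \cite{Teo} put these in a symmetric form, \textbf{DFI}--\textbf{DFIV}, and deduced from them the auxiliary linear equations and the Lax equations. The set \textbf{DFI} does not shift the charges. It only says that $\tau(\bs 0,\bs t)$ is a KP tau function of each family $\bs t_\alpha$ when the other families are frozen. We call a function with this property a \emph{separate tau function}. The other three sets couple different families and different charge sectors, and they appear to carry all of the multicomponent structure.

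This raises the question of how KP hierarchies can be coupled at all. Is the multicomponent hierarchy one coupling among many, or is it forced? The question also has a practical side. Generating functions in enumerative geometry often come with several families of times and no charges. It is a recurring problem to decide whether they are KP, Toda or multicomponent tau functions \cite{AMMN}, and KP integrability in single families has been taken as a reason to expect the multicomponent hierarchy \cite{Tak}. The closest earlier result known to us is due to Aratyn, Nissimov and Pacheva \cite{ANP}. They showed that the KP hierarchy, together with a second family of flows generated by squared eigenfunctions, is equivalent to the two-component hierarchy. There the form of the second family of flows is prescribed.

Here we assume nothing about the coupling and prove a theorem of Hartogs type: separate integrability implies joint integrability. For two families, Theorem \ref{t1} classifies all separate tau functions. Apart from trivial modifications, they are the Toda tau functions and the functions such as $\tau_0(t+u)$, in which both families act at the same point of the spectral curve. For $N\geq3$, Theorem \ref{t2} shows that a separate tau function satisfying two rank conditions is an $N$-component tau function, again up to trivial modifications. It therefore extends to all charge sectors and satisfies \textbf{DFII}--\textbf{DFIV} and the Lax equations of \cite{Teo}. Some condition is necessary, and we do not classify the degenerate solutions for $N\geq 3$.

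In the proof, the Fay identity in one family is read as saying that a certain function of two variables defines a pencil. The Fay identity in the other family is then a quadratic relation among six pencils. Section 3 solves this relation by means of isotropic subspaces. The solution involves a gauge that could depend on the times, and Section 4 shows that it does not. The theorems follow in Sections 5 and 6. Treating the Fay identity as an incidence relation on a lattice is in the spirit of \cite{Dol}. The use of adjacent subspaces in Section 5 goes back to \cite{Chow}, and the induction in Section 6 is modelled on the consistency of quadrilateral lattices \cite{DS}.

\section{Separate Tau Functions and the $N$-component KP Hierarchy}

We work with formal power series over $\C$, but we use only that $\C$ is algebraically closed of characteristic zero. All tau functions have nonzero constant term. Put $[z]=(z,z^2/2,z^3/3,\ldots)$, and for a series $\tau(t)$ define
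\begin{gather*}
f(z,z')=(z-z')\,\tau(t+[z]+[z']),\qquad
p(z)=-\frac1z+\pa_{t_1}\log\frac{\tau(t+[z])}{\tau(t)},\\
K(z,w)=\frac{\tau(t+[z]-[w])}{(z-w)\,\tau(t)}.
\end{gather*}
Each of the following identities holds if and only if $\tau$ is a KP tau function \cite{TT1,HB}:
\begin{gather}
\tau(t)f(z,z')=zz'\,\tau(t+[z])\,\tau(t+[z'])\bigl(p(z)-p(z')\bigr),\label{df}\\
f(z_1,z_2)f(z_3,z_4)-f(z_1,z_3)f(z_2,z_4)+f(z_1,z_4)f(z_2,z_3)=0.\label{fay}
\end{gather}
The first is the differential Fay identity and the second is the Fay identity.

By an \emph{$N$-component tau function} we mean the charge zero part $\tau(\bs 0,\bs t)$ of a solution of the $N$-component bilinear relation. We use the standard description of these functions by affine coordinates and Wick's theorem \cite{DJKM,KL,HB}. A series $\tau(\bs t)$ is an $N$-component tau function if and only if there are kernels
$$K_{\alpha\beta}(z,w)\in\frac{\delta_{\alpha\beta}}{z-w}+\C[[z,w]],\qquad 1\leq\alpha,\beta\leq N,$$
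such that for all $n$ and all $\alpha_1,\ldots,\alpha_n$,
\begin{equation}\label{wick}
\frac{\tau\bigl(\sum_{i=1}^n([z_i]_{\alpha_i}-[w_i]_{\alpha_i})\bigr)}{\tau(0)}\,
\det\left(\frac{\delta_{\alpha_i\alpha_j}}{z_i-w_j}\right)=\det\bigl(K_{\alpha_i\alpha_j}(z_i,w_j)\bigr).
\end{equation}
Every such matrix of kernels occurs. Here $[z]_\alpha$ is $[z]$ placed in the family $\alpha$. Applying the case $N=1$ to each family in turn, we obtain:

\smallskip
\noindent\textbf{U}:\; A separate tau function is determined by its value at the point $\bs t_\alpha=[z_\alpha]-[w_\alpha]$, $1\leq\alpha\leq N$.
\smallskip

A \emph{gauge factor} is a nonzero constant times $e^{B}$, where $B$ has degree at most one in each family. Multiplication by a gauge factor preserves separate tau functions, and so does each sign change $\bs t_\alpha\to-\bs t_\alpha$.

Let $\varphi\in\zeta\C[[\zeta]]$ with $\varphi'(0)\neq0$. Let $\varphi_*$ be the linear change of times with $\varphi_*[\zeta]=[\varphi(\zeta)]$, and let $Q_\varphi$ be the quadratic form with
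$$Q_\varphi([\zeta]+[\eta])-Q_\varphi([\zeta])-Q_\varphi([\eta])=\log\left(\varphi'(0)\,\frac{\varphi(\eta)^{-1}-\varphi(\zeta)^{-1}}{\eta^{-1}-\zeta^{-1}}\right).$$
By \eqref{fay}, $e^{Q_\varphi(u)}\tau_0(\varphi_*u)$ is a KP tau function whenever $\tau_0$ is. This is the usual change of local coordinate; see for example \cite{Kaz}.

\begin{theorem}\label{t1}
A series $\tau(t,u)$ is a separate tau function if and only if, after multiplication by a gauge factor and possibly the change $u\to-u$, it is of one of the following types:
\begin{enumerate}
\item[(I)] a two-component tau function;
\item[(II)] $e^{Q_\varphi(u)}\tau_0(t+\varphi_*u)$, where $\tau_0$ is a KP tau function.
\end{enumerate}
\end{theorem}

For $N$ families, let $K$ be the kernel formed with the first family. For a Laurent series $h$, write $[h,K]=(h(z)-h(w))K(z,w)$. The rank of a series in $z,w$ means the rank of its matrix of coefficients.

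\begin{theorem}\label{t2}
Let $\tau(\bs t_1,\ldots,\bs t_N)$ be a separate tau function. Suppose that at $\bs t=0$,
\begin{enumerate}
\item[(i)] $\rank\,[h,K]\geq5$ for every nonconstant $h\in\C((z))$;
\item[(ii)] $\rank\bigl(\sum_\alpha\lambda_\alpha\pa_{t_{\alpha1}}K+[h,K]\bigr)\geq r$ for every $h\in\C((z))$ and every $\lambda\in\C^N$ with $r\leq3$ nonzero entries.
\end{enumerate}
Then, after multiplication by a gauge factor and sign changes of some families, $\tau$ is an $N$-component tau function.
\end{theorem}

These conditions hold for every $N$-component tau function whose kernels have algebraically independent coefficients. Indeed, if $[h,K]$ has finite rank with $h$ nonconstant, then $K$ is built from finitely many series in one variable. Its coefficients of degree at most $n$ then have transcendence degree $O(n)$, which is impossible. This gives (i). Moreover, \eqref{df} and \eqref{wick} give
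\begin{equation}\label{first}
\begin{split}
\pa_{t_{11}}K&=[z^{-1},K]+\frac{\tau(\bs t+[z]_1)\,\tau(\bs t-[w]_1)}{zw\,\tau(\bs t)^2},\\
\pa_{t_{\beta1}}K&=-K_{1\beta}(z,0)K_{\beta1}(0,w),\qquad\beta\neq1,
\end{split}
\end{equation}
and (ii) follows. Comparing the two formulas also shows that $\tau_0(t+u)$ cannot be brought to type (I) for general $\tau_0$, since some $[h,K]$ with $h$ nonconstant would have rank at most two.

For large $N$ there are further degenerate solutions. Any polynomial $P(t_{11},\ldots,t_{N1})$ of degree at most one in each variable, with $P(0)=1$, is a separate tau function. For general $P$, the $2^{N-1}$ coefficients of $t_{11}^2\prod_{\alpha\in S}t_{\alpha1}$ in $\log P$, where $S\subset\{2,\ldots,N\}$, are algebraically independent. Gauge factors do not affect them. For an $N$-component tau function they are polynomials in the $4N^2$ coefficients of $1,z,w,zw$ in the kernels. So for $N\geq10$ a general $P$ does not satisfy the conclusion of Theorem \ref{t2}.

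\section{Pencils and Nets}

In Sections 3--5, $\tau(t,u)$ is a separate tau function, and $f,p,K$ are formed with the family $t$.

\subsection{The Lattice of Pencils}

\begin{lemma}\label{split}
If $p$ is independent of $u$, then $\tau$ is a gauge factor times a product $\tau_1(t)\tau_2(u)$.
\end{lemma}
\begin{proof}
By \eqref{df}, the second differences of $\log\tau$ in $t$ are independent of $u$. Hence $\log\tau=A(t)+c_0(u)+\sum_{n\geq1}t_nc_n(u)$. By \eqref{df} in the family $u$, the exponential of a second difference of $\log\tau$ in $u$ is affine in $t$. The exponential of an affine function is affine only if it is constant. So the second differences of $c_n$ vanish for $n\geq1$, and these $c_n$ are affine.
\end{proof}

Such a product is of type (I). From now on we assume that $p$ depends on $u$.

Let $\zeta_1,\zeta_2,\ldots$ be new variables. Let $\Omega$ be an algebraic closure of the fraction field of $\bigcup_n\C[[t,u,\zeta_1,\ldots,\zeta_n]]$, and put $H=\Omega((z))$. For a finite integer combination $J=\sum n_a\bs e_a$, a subscript $J$ denotes the shift $u\to u+\sum n_a[\zeta_a]$. We abbreviate the subscripts $\bs e_a$ and $\bs e_a+\bs e_b$ to $a$ and $ab$. By \eqref{df}, $f_J\in H\otimes_\Omega H$ spans $\Lambda^2V_J$, where
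$$V_J=z\,\tau_J(t+[z],u)\cdot\langle1,p_J\rangle\subset H.$$
We call the two-dimensional space $V_J$ a \emph{pencil}.

Two principles will be used repeatedly. The shifts and the finite permutations of the $\zeta_a$ extend to automorphisms of $\Omega$, so an algebraic property of one configuration of pencils holds for all its images. We refer to this as \emph{symmetry}. Also, a linear dependence among products of the $p_J$, or of the displayed generators of the $V_J$, persists when some $\zeta_a$ is set to zero, since it is expressed by the vanishing of minors.

If $J\neq J'$, then $p_J\neq p_{J'}$. Otherwise $p$ would be invariant under $u\to u+n[\zeta]$ for some $n\neq0$, and so would be independent of $u$. Since $p_J=-z^{-1}+O(z)$, it follows that
\begin{equation}\label{indep}
1,\ p_J,\ p_{J'},\ p_Jp_{J'}\quad\text{are linearly independent over }\Omega.
\end{equation}
Thus no pencil is a multiple of another by an element of $H$, and multiplication embeds $V_J\otimes V_{J'}$ in $H$.

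The six pencils $V_{ab}$, $1\leq a<b\leq4$, form an \emph{octahedron}. The Fay identity in $u$ gives
\begin{equation}\label{oct}
\zeta_{12}\zeta_{34}\,f_{12}f_{34}-\zeta_{13}\zeta_{24}\,f_{13}f_{24}+\zeta_{14}\zeta_{23}\,f_{14}f_{23}=0,\qquad\zeta_{ab}=\zeta_a-\zeta_b.
\end{equation}
The product $f_Jf_{J'}$ is a nondegenerate symmetric tensor on $V_JV_{J'}$, and the isotropic planes of the dual form are multiples of $V_J$ or of $V_{J'}$. Therefore no two terms in \eqref{oct} are proportional, and \eqref{oct} is the only linear relation among them.

The pencils $V_{S+\bs e_a}$, $a\geq1$, form the \emph{star} at $S$. When $S$ is not mentioned, $S=0$. Four faces of the octahedron lie in the stars at $\bs e_1,\ldots,\bs e_4$, and we call them \emph{positive triangles}. The change $u\to-u$ exchanges the roles of these faces and the other four.

A \emph{net} for a set of pencils is a choice of multipliers $g_J\in H^*$ such that all $V_J/g_J$ lie in one three-dimensional space $E\subset H$. Multipliers are taken up to scalars in $\Omega^*$ and a common factor in $H^*$. A basis $e(z)$ of $E$ is a formal plane curve, and
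$$f_J(z,z')=g_J(z)g_J(z')\det\bigl(e(z),e(z'),w_J\bigr).$$
Thus $V_J/g_J$ is the pencil of lines through a point $w_J$, called its \emph{center}. The centers are distinct.

A \emph{trilinear relation} among three pencils is a nonzero polynomial relation among their functions $p_J$, of degree at most one in each. A net gives such a relation, namely the condition that three lines, one from each pencil, are concurrent.

\begin{lemma}\label{tri}
Suppose that three pencils have a net with centers $w_1,w_2,w_3$, and that their trilinear relation is unique up to a scalar. Any net for them is determined by the pair of members of the first two pencils that it identifies. In terms of the given net, this pair of lines is $(w_1w_2,w_1w_2)$ or $(w_1w_3,w_2w_3)$. In particular there are at most two nets, and only one if the centers are collinear.
\end{lemma}
\begin{proof}
The relation is $T(\sigma_1,\sigma_2,\sigma_3)=\sigma_1\wedge\sigma_2\wedge\sigma_3\in\Lambda^3E$. An identified pair satisfies $T(\sigma_1,\sigma_2,\cdot)=0$, and the two stated pairs are the only solutions of this equation. The identified pair determines the ratio of the first two multipliers, and hence $E$. Since the products $\sigma_1\wedge\sigma_2$ span $\Lambda^2E$, the form $T$ then determines the embedding of the third pencil in $E$.
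\end{proof}

\subsection{Octahedra}

A \emph{normalization} of the octahedron is a choice of multipliers with $g_{12}g_{34}=g_{13}g_{24}=g_{14}g_{23}$ that restricts to a net on each positive triangle.

\begin{proposition}\label{poct}
Possibly after the change $u\to-u$, one of the following holds:
\begin{enumerate}
\item[(a)] there are two normalizations that give different nets on every positive triangle;
\item[(b)] there is a normalization in which every positive triangle has collinear centers.
\end{enumerate}
\end{proposition}
\begin{proof}
Denote the pairs of opposite pencils by $(X_i,X_i')$, $i=1,2,3$. Put $U_i=X_i\otimes X_i'$ and $U=U_1\oplus U_2\oplus U_3$. The three terms of \eqref{oct} define a nondegenerate symmetric tensor on $U$. The dual quadratic form is $q_1+q_2+q_3$, where $q_i$ vanishes exactly on the decomposable vectors of $U_i$. Equation \eqref{oct} says that the kernel of the multiplication map $U\to H$ contains its own orthogonal complement. So this kernel contains a maximal isotropic subspace $\Lambda$, of dimension six.

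The space $\Lambda\cap(U_1\oplus U_2)$ has dimension at least two. It therefore contains a nonzero vector on which $q_1$, and hence also $q_2$, vanishes. Write this vector as $n=v_1\otimes v_1'+v_2\otimes v_2'$. Then
\begin{equation}\label{dec}
v_1v_1'=-v_2v_2'\neq0\quad\text{in }H.
\end{equation}
The isotropic space $M=(X_1\otimes v_1')\oplus(X_2\otimes v_2')$ contains $n$, and $M^\perp/M=U_3$. The image of $\Lambda\cap M^\perp$ in $U_3$ is maximal isotropic. Exchanging the names $X_3,X_3'$ if necessary, this image is $X_3\otimes v_3'$ for some $v_3'$. So $\Lambda$ meets $\bigoplus_iX_i\otimes v_i'$ in dimension at least three, and $E=\sum_iv_i'X_i$ has dimension three. After a possible change of the sign of $u$, the face $X_1,X_2,X_3$ is a positive triangle. The other positive triangles are then $X_i,X_j',X_l'$, where $\{i,j,l\}=\{1,2,3\}$.

Replace $X_i$ by $v_i'X_i$, and $X_i'$ by $X_i'/v_i'=\langle1,y_i\rangle$. With the $y_i$ suitably scaled, \eqref{oct} becomes
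$$\det\bigl(e(z),e(z'),Y(z)-Y(z')\bigr)=0,\qquad Y=y_1w_1+y_2w_2+y_3w_3.$$
This says that $e(z')\cdot(Y\times e)(z)+e(z)\cdot(Y\times e)(z')=0$. The components of $e$ are linearly independent, so $Y\times e$ is the image of $e$ under a constant skew matrix. Hence
$$Y=Y_0+\omega e,\qquad Y_0\in\Omega^3,\quad\omega\in H.$$
Here $\omega\neq0$. Otherwise, taking the cross product with $w_3$ would make $1,y_1,y_2$ linearly dependent, contrary to \eqref{indep}.

If $w_1,w_2,w_3$ are independent, take them as a basis. Then $X_i=\langle e_j,e_l\rangle$ and $X_i'/\omega=\langle e_i,e_4\rangle$, where $e_4=1/\omega$. This is a normalization. Dividing each pencil $\langle e_c,e_d\rangle$ by $e_ce_d$ gives a second one, and (a) holds.

If they are dependent, choose coordinates in which their third components vanish. Then $\omega e_3$ is a nonzero constant. After multiplying every $X_i$ by $\omega$, we have $X_i=\langle1,x_i\rangle$, where $x_i$ is the determinant of the plane vectors $Y$ and $w_i$. Thus $x_i$ is a linear combination of $y_j$ and $y_l$. So every positive triangle spans a three-dimensional space. Its pencils have the common element $1$, so their centers are collinear, and (b) holds.
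\end{proof}

\subsection{Stars}

\begin{proposition}\label{pstar}
Suppose that $V_1,V_2,V_3$ satisfy a trilinear relation. Then any two of the $p_a$ generate the same field $\F$ over $\Omega$, and the star is of one of the following kinds.
\begin{enumerate}
\item[(a)] \emph{Rigid.} The relation is unique, and the star has exactly one net.
\item[(b)] \emph{Rational.} The relation is not unique, and $\F$ is the function field of $C=\PP^1$. The embedding of $C$ as a conic gives a net, and this is the only net with collinear centers.
\item[(c)] \emph{Elliptic.} The relation is not unique, and $\F$ is the function field of a curve $C$ of genus one. The nets are given by the embeddings of $C$ as a plane cubic, and their centers lie on $C$.
\end{enumerate}
In cases (b) and (c), every $p_a$ has degree two on $C$.
\end{proposition}
\begin{proof}
By symmetry, any three pencils of the star satisfy a trilinear relation, and by \eqref{indep} every such relation is irreducible. This gives the claim about $\F$. The relation among $p_1,p_b,p_c$ can be written as $p_c=M_{cb}(p_1)\,p_b$. Here $M_{cb}(x)$ is a $2\times2$ matrix acting by fractional linear transformations. It is linear in the homogeneous coordinates of $x\in\PP^1$, nowhere zero, and generically invertible. Put $R_c(x,y)=M_{c2}(x)y$, so that $p_c=R_c(p_1,p_2)$. The base points of $R_c$ are the pairs $(x,y)$ with $y\in\ker M_{c2}(x)$, and there are at most two of them.

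Suppose first that $p_1,p_2$ satisfy no relation of bidegree at most $(2,2)$. Then $R_3$ is unique, so the trilinear relation is unique. Substitute $R_c,R_d$ in the relations for the triples $\{1,c,d\}$ and $\{2,c,d\}$. This gives forms of bidegrees $(3,2)$ and $(2,3)$ that vanish at $(p_1,p_2)$. If both were nonzero, they would have a common factor of bidegree at most $(2,2)$ vanishing there. So one of them, say the first, is zero. This means that
$$M_{d2}(x)\operatorname{adj}M_{c2}(x)=\ell(x)M_{dc}(x)$$
for a linear form $\ell$. At the zero of $\ell$, the matrices $M_{c2}$ and $M_{d2}$ are singular with the same kernel. Thus any two of the $R_c$ share a base point. Infinitely many of them therefore share one base point of $R_3$. By symmetry any finite number of them share a base point, and hence all do. Move this point to $(\infty,\infty)$ by fractional linear changes $p_1\to x_1$, $p_2\to x_2$. Then every $p_a$ is a ratio of elements of $\langle1,x_1,x_2\rangle$, which gives a net.

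Suppose next that there is a relation of bidegree at most $(2,2)$. Then $\F$ is the function field of a smooth curve $C$ of genus at most one. By symmetry and \eqref{indep}, every $p_a$ has degree two on $C$. A complete linear system of degree two in genus zero, or of degree three in genus one, gives a net. Conversely, any net maps $C$ birationally onto a plane curve of some degree $d\geq2$, on which every center has multiplicity $d-2$. There are infinitely many centers, so either $d=2$, or $d=3$ and the centers lie on the cubic. In the latter case they are not collinear.

In genus one the trilinear relation is not unique, since eight products lie in a complete system of degree six. Suppose that the genus is zero and the relation is not unique. If three centers of the conic net were not collinear, we could take them as the coordinate points. The eight products would then give seven distinct cubic monomials, and a second relation would be a nonzero cubic containing the conic and the three centers. The centers are not on the conic, so they would lie on the residual line, a contradiction.

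Finally, suppose that the trilinear relation is unique and that the star has two nets. By Lemma \ref{tri}, in terms of the first net the second identifies the lines $w_1w_c\neq w_2w_c$, for every $c\geq3$. These lines do not depend on $c$, so $w_3=w_4$, which is impossible.
\end{proof}

In the elliptic case, setting $\zeta_3=0$ in the trilinear relation and in the relation of bidegree $(2,2)$ between $p_1$ and $p_3$ shows that the unshifted function $p_0=p$ also has degree two on $C$. Write $D_J$ for the polar divisor of $p_J$, and let $o\in C$ be the place $z=0$. We define the \emph{canonical net} of the star to be the unique net in the rigid case, the conic net in the rational case, and the net given by the divisor $D_0+o$ in the elliptic case.

\section{Constancy of the Gauge}

Types (I) and (II) are preserved by $(t,u)\to(-t,-u)$. Up to gauge factors they are also preserved by exchanging $t$ and $u$, since $Q_{\varphi^{-1}}=-Q_\varphi\circ\varphi_*^{-1}$. We may therefore replace $\tau$ by any of the eight functions $\tau(\pm t,\pm u)$, $\tau(\pm u,\pm t)$. We choose as follows. If one of them has a rational star, we take it. If none does but one has an elliptic star, we take that one. Otherwise we take one for which Proposition \ref{poct} holds with no change of sign, and its star is rigid.

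\subsection{Independence of $u$}

\begin{lemma}\label{fixed}
In the rational and elliptic cases, the stars at $\bs e_1,\bs e_2,\ldots$ have the same curve $C$. After division by a common factor, the spaces $V_{12}V_{34}$, $V_{13}V_{24}$, $V_{14}V_{23}$ consist of rational functions on $C$, and they have the same fixed divisor.
\end{lemma}
\begin{proof}
Let $\F_a$ be the field of the star at $\bs e_a$. Suppose that $\F_1\neq\F_2$, so that all the $\F_a$ are distinct by symmetry. The compositum of any two of $\F_1,\F_2,\F_3$ contains the third. Call it $L$. It is biquadratic over each of $\Omega(p_{12})$, $\Omega(p_{13})$, $\Omega(p_{23})$. The involutions of $L$ over $\F_2$ and over $\F_3$ commute, because both fix $p_{23}$. On $\F_1$ they induce the involutions of the double covers $p_{12}$ and $p_{13}$. By symmetry, the curve of $\F_1$ has infinitely many commuting involutions, which is impossible. So there is a single curve $C$. Let $\iota_J$ be the involution of $p_J$, and let $\Gamma_J\subset C\times C$ be its graph.

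Next we show that $\iota_{12}\iota_{34}$ has infinite order. Suppose that it has order $m$. In genus one, symmetry makes all the distinct classes $D_{12}-D_{cd}$, $3\leq c<d$, $m$-torsion, which is absurd. In genus zero, represent the involutions by traceless matrices with square one. By symmetry, $(\operatorname{tr}\iota_J\iota_{J'})^2$ has the same value $c\neq4$ for all disjoint pairs $J,J'$. For $n$ disjoint pairs, the matrix of these numbers has $4$ on the diagonal, so its rank is at least $n-1$. But it is a Gram matrix in $\operatorname{Sym}^2\mathfrak{sl}_2$, so its rank is at most six, a contradiction.

Use the notation $(X_i,X_i')$ of Proposition \ref{poct}, with involutions $\iota_i,\iota_i'$ and graphs $\Gamma_i,\Gamma_i'$. Relation \eqref{dec} holds for any two of the three pairs, so we can divide by a common factor as stated. Let $Z_i$ be the fixed divisor of $X_iX_i'$, that is, the minimum of the divisors of its elements. All $Z_i$ have degree $-4$. The $i$-th term of \eqref{oct} has divisor
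$$Z_i\times C+C\times Z_i+2\Delta+\Gamma_i+\Gamma_i',$$
where $\Delta$ is the diagonal.

Let $\{i,j,l\}=\{1,2,3\}$. On $\Gamma_l$, the ratio of the $i$-th and $j$-th terms is constant. The divisor $\Gamma_i+\Gamma_i'-\Gamma_j-\Gamma_j'$ restricts to zero on $\Gamma_l$. In genus one this is because the graphs are disjoint. In genus zero the graphs come from lines in $\operatorname{Sym}^2C=\PP^2$, and for each of the two positive triangles containing $X_l$ the three lines are concurrent, by Proposition \ref{pstar}(b). It follows that $\iota_l$ changes the sign of $Z_i-Z_j$. The same holds for $\iota_l'$. So $Z_i-Z_j$ is invariant under $\theta_l=\iota_l\iota_l'$, which has infinite order.

In genus one this gives $Z_i=Z_j$. In genus zero it shows that $Z_i-Z_j$ is either zero or a multiple of the difference of two fixed points of $\theta_l$, which $\iota_l$ and $\iota_l'$ exchange. Suppose that the $Z_i$ are not all equal. By \eqref{oct}, at each point their minimum is attained at least twice. After subtracting this minimum, they are effective divisors of equal degree with disjoint supports. Hence $Z_i=nP_i$, with $n>0$ and distinct points $P_i$. Let $\xi_i=0$ be the line $P_i+C$ in $\operatorname{Sym}^2C$. Then \eqref{oct} reads
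$$\xi_1^nQ_1(\xi_2,\xi_3)+\xi_2^nQ_2(\xi_3,\xi_1)+\xi_3^nQ_3(\xi_1,\xi_2)=0,$$
where $Q_i$ is the quadratic form defining $\Gamma_i+\Gamma_i'$. Both square terms of $Q_i$ are nonzero. The monomial $\xi_1^n\xi_2^2$ can cancel only if $n=2$. Then $\xi_1^2\xi_2\xi_3$ cannot cancel, so $Q_1$ has no mixed term. In a coordinate $x$ with $P_2=0$ and $P_3=\infty$, the involutions $\iota_1,\iota_1'$ are therefore $x\mapsto\pm\alpha/x$. This gives $\theta_1^2=1$, a contradiction.
\end{proof}

\begin{proposition}\label{pu}
There is an element $g(z,\zeta)\in\Frac\C[[t,u,z,\zeta]]$, independent of $u$, such that for every $S$ the multipliers $g(z,\zeta_a)$ give the canonical net of the star at $S$.
\end{proposition}
\begin{proof}
Let $\gamma^S_{cd}$ be the ratio of the multipliers of $V_{S+\bs e_c}$ and $V_{S+\bs e_d}$ in the canonical net, scaled to have leading coefficient one in $z$. It is the ratio of the elements of these two pencils that represent the line $w_cw_d$. We claim that
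\begin{equation}\label{par}
\gamma_{34}^{\bs e_1}=\gamma_{34}^{\bs e_2}.
\end{equation}

In the rigid case, Proposition \ref{poct} provides one or two normalizations, and by Lemma \ref{tri} they induce every net of every positive triangle. So on two of the four positive triangles, the canonical nets come from the same normalization. By symmetry we may take these to be the triangles at $\bs e_1$ and $\bs e_2$. Then $g_{13}g_{24}=g_{14}g_{23}$ is \eqref{par}.

In the other cases, write $\gamma_{34}^{\bs e_1}=v_{13}/v_{14}$ and $\gamma_{34}^{\bs e_2}=v_{23}/v_{24}$, with $v_J\in V_J$. By Lemma \ref{fixed}, it suffices to show that $v_{13}v_{24}$ and $v_{14}v_{23}$ have the same moving zeros. For conic nets, $v_{13}$ and $v_{14}$ have the same moving zeros, and so do $v_{23}$ and $v_{24}$. In the elliptic case, Lemma \ref{fixed} and the Riemann--Roch theorem give $V_{13}V_{24}=V_{14}V_{23}$. Setting $\zeta_4=0$ gives $V_{13}V_2=V_1V_{23}$, and so $D_1-D_{13}\sim D_2-D_{23}$. Hence the center $w_3\sim D_a+o-D_{a3}$ is the same point of $C$ for $a=1$ and $a=2$. The same is true of $w_4$. The moving zeros of $v_{a3}$ and $v_{a4}$ are therefore $B_a+w_4$ and $B_a+w_3$, where $B_a$ is the third point of the line $w_3w_4$ in the net at $\bs e_a$. This proves \eqref{par}.

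The canonical net is compatible with Galois conjugation and with permutations of the $\zeta_a$. So the two elements representing $w_cw_d$ can be chosen rationally, and $\gamma^0_{cd}=\gamma(z,\zeta_c,\zeta_d)$ for a single $\gamma\in\Frac\C[[t,u,z,\zeta,\eta]]$. By \eqref{par}, $\gamma$ is invariant under $u\to u+[\zeta_1]-[\zeta_2]$, so it is independent of $u$. Let $g(z,\zeta)$ be the leading coefficient of $\gamma$ in $\eta$. Taking leading coefficients in $\zeta_3$ in $\gamma^0_{12}=\gamma^0_{13}/\gamma^0_{23}$ gives $\gamma^0_{12}=g(z,\zeta_1)/g(z,\zeta_2)$.
\end{proof}

\subsection{The Local Form of a Net}

A net with multipliers $g(z,\zeta_a)$ determines, and is determined by, the function
$$\kappa(z,\zeta)=\pa_z\pa_\zeta\log g(z,\zeta).$$
Let $k$ be the fraction field of $\C[[t,u]]$, possibly with further parameters adjoined.

\begin{lemma}\label{local}
Suppose that $g\in\Frac k[[z,\zeta]]$ gives a net of the star. After multiplying $g$ by a function of $z$ and a function of $\zeta$, we have
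\begin{equation}\label{net}
\tau(t+[z]+[z'],u+[\zeta])=b(\zeta)\,g(z,\zeta)\,g(z',\zeta)\,\frac{\det\bigl(e(z),e(z'),w(\zeta)\bigr)}{z-z'},
\end{equation}
where $e,w$ are power series vectors with $e(0),w(0)\neq0$, and $b$ is a unit. There are two cases.
\begin{enumerate}
\item[(a)] If $e(0)\neq w(0)$ in $\PP^2$, then $g$ is a unit, and $\kappa$ is a power series.
\item[(b)] If $e(0)=w(0)$ in $\PP^2$, then there is a nonzero $\varphi\in\zeta k[[\zeta]]$ such that $(z-\varphi(\zeta))g$ is a unit, and we can take $w=e\circ\varphi$. Thus $\kappa$ has a double pole along $z=\varphi(\zeta)$.
\end{enumerate}
For an elliptic star, case (b) occurs exactly for the canonical net.
\end{lemma}
\begin{proof}
Divide a basis of the pencil at $u+[\zeta]$ by $g$, and expand in $\zeta$. Since the $\zeta_a$ are independent variables, the coefficients span a three-dimensional subspace of $k((z))$. This gives \eqref{net}, with $b\in k((\zeta))$ chosen to absorb all powers of $\zeta$. The left side of \eqref{net} is a unit. By unique factorization in $k[[z,z',\zeta]]$, the function $a=1/g$ is a power series and $b$ is a unit. Also $a(z,\zeta)$ divides $e(z)\times w(\zeta)$, because the components of $e(z')$ are independent. This proves (a).

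In case (b), choose coordinates with $e=(1,e_1,e_2)$ and $w=(1,w_1,w_2)$, where the last two entries vanish at the origin and $e_1,e_2$ have orders $i<j$. Put $\zeta=0$ and compare terms of lowest degree. We find that $(zz')^i(z^{j-i}-z'^{\,j-i})/(z-z')$ is a monomial. Hence $j=i+1$, and $a(z,0)$ has order $i$. So $a$ is a unit times $e_1(z)-w_1(\zeta)$, and this divides $e_2(z)-w_2(\zeta)$. We have $w_1\neq0$, since otherwise $w$ would be constant. Over the algebraic closure of $k$, choose the coordinate $z$ so that $e_1=z^i$. Then $e_2$ takes the same value at all roots of $z^i=w_1(\zeta)$. Since $e_2$ has order $i+1$, this forces $i=1$, and (b) follows.

Finally, $V_0$ is a multiple of the pencil through $w(0)$. For an elliptic star, $e(0)=o$, and $V_0$ is a multiple of the pencil through $o$ exactly when the net is given by $D_0+o$. A pencil of degree two determines its center on a smooth cubic, which gives the last statement.
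\end{proof}

\subsection{Independence of $t$}

Exchanging $t$ and $u$ gives pencils of functions of $\zeta$ at the points $t+[z_i]$, $i\geq1$. We call these the \emph{transposed star}.

\begin{proposition}\label{pt}
For the function $g$ of Proposition \ref{pu}, $\kappa$ is independent of both $t$ and $u$, and the multipliers $g(z_i,\zeta)$ give a net of the transposed star.
\end{proposition}
\begin{proof}
Put $g_{ab}(z)=g(z,\zeta_a)g(z,\zeta_b)$, and consider the skew matrix
$$\Phi_{ab}(z,z')=\frac{\zeta_{ab}\,f_{ab}(z,z')}{g_{ab}(z)g_{ab}(z')},\qquad1\leq a,b\leq4.$$
Its Pfaffian vanishes by \eqref{oct}. We first show that it has a nonzero kernel vector independent of $z$. By Proposition \ref{pu}, for each $a$ the pencils $V_{ab}/g_{ab}$ span a three-dimensional space $E_a$. The sum $\mathcal E$ of any two of the $E_a$ contains the others, and has dimension three or four. Let $v(z)$ be a basis of $\mathcal E$.

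If $\dim\mathcal E=4$, the $E_a$ are distinct hyperplanes, defined by vectors $w_a$, and $V_{ab}/g_{ab}=E_a\cap E_b$. So $\Phi_{ab}=\mu_{ab}\det(v(z),v(z'),w_a,w_b)$ with scalars $\mu_{ab}$. The determinants satisfy the Pl\"ucker relation, and \eqref{oct} is the only relation among its terms. Hence $\mu_{12}\mu_{34}=\mu_{13}\mu_{24}=\mu_{14}\mu_{23}$, and we can scale the $w_a$ so that all $\mu_{ab}=1$. A linear relation among $v(z'),w_1,\ldots,w_4$ gives the kernel vector.

If $\dim\mathcal E=3$, then $\Phi$ is a linear function of $v(z)$ modulo $v(z')$, which ranges over a two-dimensional space. Its Pfaffian is a binary quadratic form vanishing at a nonconstant point of $\PP^1$, so it is zero. A pencil of singular skew $4\times4$ matrices has a common kernel vector, as required.

Now put $z'=z_0$ and $z=z_i$. The rows of $\Phi(z_i,z_0)$ span the values at $\zeta_1,\ldots,\zeta_4$ of the transposed pencil at $t+[z_0]+[z_i]$, divided by $g(z_0,\zeta)g(z_i,\zeta)$. The common kernel vector shows that any four functions from these divided pencils are linearly dependent. After the shift $t\to t-[z_0]$, we conclude that $\kappa(z,\zeta;t-[z_0])$ defines a net of the transposed star. In particular, Proposition \ref{pstar} applies to that star.

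We show that this net does not depend on $z_0$, using the choice made at the start of this section.

If the star of $\tau$ is rigid, then so is the transposed star, and it has only one net.

If the star of $\tau$ is elliptic, then the transposed star is rigid or elliptic. By Lemma \ref{local}, $\kappa$ is not a power series. By the same lemma applied to the transposed star, the net we have found is canonical.

If the star of $\tau$ is rational, then each $E_a$ is a multiple of a complete system of degree two, and is determined by any of its pencils. So all the $E_a$, $a\geq1$, coincide. The forms $\Phi(z_i,z_0)$, regarded as functions of two variables $\zeta_a,\zeta_b$, then span a two-dimensional space. This means that the net we have found has collinear centers. By Proposition \ref{pstar}, a star has at most one such net.

In every case $\kappa(z,\zeta;t-[z_0])$ is independent of $z_0$. So $\kappa$ is independent of $t$, and the proposition follows.
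\end{proof}

\section{Two Families of Times}

\begin{proof}[Proof of Theorem \ref{t1}]
Functions of types (I) and (II) are separate tau functions. For the converse we use the reductions made above, and treat the two cases of Lemma \ref{local}. In case (b), $\varphi$ has constant coefficients, since otherwise a time derivative of $\kappa$ would have a triple pole. So in both cases the unit part of $g$ is $e^{B([z],[\zeta])}$ times a function of $z$ and a function of $\zeta$, where $B(t,u)$ is a bilinear form with constant coefficients. We replace $\tau$ by $e^{-B}\tau$. Then we may take $g=1$ in case (a), and $g=(z-\varphi(\zeta))^{-1}$ in case (b).

\smallskip
\emph{Case (b).} By Lemma \ref{local} for the transposed star, the polar curve of $\kappa$ is also a graph over the $z$-axis. Hence $\varphi'(0)\neq0$. Equation \eqref{net} becomes
$$\tau(t+[z]+[z'],u+[\zeta])=b(\zeta)\,\Theta\bigl(z,z',\varphi(\zeta)\bigr),$$
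where $\Theta(z_1,z_2,z_3)=\det(e(z_1),e(z_2),e(z_3))/\prod_{i<j}(z_i-z_j)$ is symmetric. Compare the substitution $z'=0$ with the substitution $(z',\zeta)\to(\varphi(\zeta),0)$. We get
$$\frac{\tau(t+[z],u+[\zeta])}{\tau(t+[z]+[\varphi(\zeta)],u)}=\frac{b(\zeta)}{b(0)}.$$
The right side is independent of $z$, so the left side is independent of $t$. It follows that
$$\tau(t,u)=\nu(u)\,e^{Q_\varphi(u)}\tau_0(t+\varphi_*u),\qquad\tau_0(t)=\tau(t,0),$$
for some series $\nu$. Both $\tau$ and $\tau/\nu$ satisfy \eqref{oct}, so the uniqueness of that relation gives $\nu_{12}\nu_{34}=\nu_{13}\nu_{24}$. Setting $\zeta_1=\zeta_2=0$ shows that $\log\nu$ is affine. So $\tau$ is of type (II) up to a gauge factor.

\smallskip
\emph{Case (a).} Now $V_J\cap V_{J'}\neq0$ whenever $J-J'=\bs e_a-\bs e_b$. By Proposition \ref{pt}, the same holds with $t$ and $u$ exchanged. These conditions are power series identities, so we may specialize the times. Let $K_J$ denote the kernel $K$ at $t=0$, $u=\sum n_a[\zeta_a]$. At $t=-[w]-[w']$, $u=0$, formula \eqref{wick} with $N=1$ gives
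$$V_J=(z-w)(z-w')\,\bigl\langle K_J(z,w),K_J(z,w')\bigr\rangle.$$
Comparing values at $z=w$ and $z=w'$, a common element of $V_J$ and $V_{J'}$ has the same coefficients in the two bases. Therefore
\begin{equation}\label{rk1}
\rank(K_J-K_{J'})\leq1\qquad\text{if }J-J'=\bs e_a-\bs e_b.
\end{equation}

Let $\bar K_0(\zeta,\eta)$ be the kernel of the family $u$ at the origin, and put
$$R(z,w,\zeta,\eta)=\frac{\tau([z]-[w],[\zeta]-[\eta])}{(z-w)(\zeta-\eta)\,\tau(0,0)}-K_0(z,w)\bar K_0(\zeta,\eta).$$
This is a power series. It equals $\bar K_0$ times the difference between the kernels $K$ at $u=[\zeta]-[\eta]$ and at $u=0$. Suppose that $R\neq0$. Put $\rho=\log R$, and denote derivatives by subscripts. By \eqref{rk1}, $\rho_{zw}=0$. Two matrices of rank one whose difference has rank at most one have the same column space or the same row space. Applying this to the points $0$, $[\zeta]-[\eta]$, $[\zeta']-[\eta]$ gives $\rho_{z\zeta}\rho_{w\zeta}=0$. The points $0$, $[\zeta]-[\eta]$, $[\zeta]-[\eta']$ give $\rho_{z\eta}\rho_{w\eta}=0$. Exchanging the two families, we also get
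$$\rho_{\zeta\eta}=0,\qquad\rho_{z\zeta}\rho_{z\eta}=0,\qquad\rho_{w\zeta}\rho_{w\eta}=0.$$
So the nonzero mixed derivatives are either among $\rho_{z\eta},\rho_{w\zeta}$ or among $\rho_{z\zeta},\rho_{w\eta}$. The change $u\to-u$ exchanges $\zeta$ and $\eta$, and we may assume the first alternative. Then
$$R=-K_{12}(z,\eta)K_{21}(\zeta,w)$$
for some power series $K_{12},K_{21}$. This also holds if $R=0$. Let $\hat\tau$ be the two-component tau function with these off-diagonal kernels, diagonal kernels $K_0,\bar K_0$, and $\hat\tau(0,0)=\tau(0,0)$. By \eqref{wick}, $\tau$ and $\hat\tau$ agree at $([z]-[w],[\zeta]-[\eta])$. By \textbf{U} they are equal, so $\tau$ is of type (I).
\end{proof}

\section{Several Families of Times}

\begin{proof}[Proof of Theorem \ref{t2}]
The indices $\beta,\gamma$ run over $2,\ldots,N$.

\smallskip
\emph{Step 1: the pairs $(1,\beta)$.} Apply Theorem \ref{t1} to the families $\bs t_1,\bs t_\beta$. As ground field take the algebraic closure $k_\beta$ of the fraction field of the power series in the remaining families. In type (II), the series $\pa_z\pa_w\pa_{t_{11}}\log K$ and $\pa_z\pa_w\pa_{t_{\beta1}}\log K$ would be linearly dependent, and hence dependent at $\bs t=0$. A nontrivial combination of $\pa_{t_{11}}K$ and $\pa_{t_{\beta1}}K$ would then be of the form $[h,K]$, contrary to (ii). So, after sign changes, every pair $(1,\beta)$ is of type (I) up to a gauge factor over $k_\beta$.

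If this gauge factor is trivial, \eqref{wick} at the base point $\bs t$ gives
\begin{equation}\label{step}
K\bigl(\bs t+[\zeta]_\beta-[\eta]_\beta\bigr)-K(\bs t)=-\frac{K_{1\beta}(z,\eta)K_{\beta1}(\zeta,w)}{K_{\beta\beta}(\zeta,\eta)},
\end{equation}
where $K_{\beta\beta}$ is the kernel formed with the family $\beta$. Put $\delta_\beta=\sum_n\zeta_\beta^{n-1}\pa_{t_{\beta n}}$. Letting $\zeta,\eta\to\zeta_\beta$ and allowing for the gauge factor, we have in general
$$\delta_\beta K=[c_\beta,K]+r_\beta,\qquad\rank r_\beta\leq1,$$
where $c_\beta\in zk_\beta[[z,\zeta_\beta]]$ encodes the bilinear part of the gauge.

\smallskip
\emph{Step 2: removal of the gauge.} The identity $\delta_\beta\delta_\gamma K=\delta_\gamma\delta_\beta K$ reads
$$[h,K]=\bigl(\delta_\beta r_\gamma-[c_\beta,r_\gamma]\bigr)-\bigl(\delta_\gamma r_\beta-[c_\gamma,r_\beta]\bigr),\qquad h=\delta_\gamma c_\beta-\delta_\beta c_\gamma.$$
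Each bracketed difference has rank at most two, so $\rank\,[h,K]\leq4$.

Suppose that $h\neq0$. It is then nonconstant in $z$, since $h(0)=0$. Expand $K=\sum_{j\geq0}w^j\psi_j(z)$, and let $W$ be the span of $\psi_0,\ldots,\psi_4$. The rank bound shows that $hW$ has dimension at most four modulo $W$. Hence $h=v_2/v_1$ for independent $v_1,v_2\in W$, and
$$\rank\Bigl(\bigl(v_2(z)v_1(w)-v_1(z)v_2(w)\bigr)K\Bigr)\leq4.$$
This is a closed condition on the plane $\langle v_1,v_2\rangle\in\operatorname{Gr}(2,5)$, with coefficients in $\C[[\bs t]]$. The Grassmannian is proper, so the condition also has a solution at $\bs t=0$. This contradicts (i).

Thus $\delta_\gamma c_\beta=\delta_\beta c_\gamma$. In other words, the coefficients of $c_\beta$ in $\zeta_\beta$ are the components of a closed one-form in $\bs t_2,\ldots,\bs t_N$. Since $c_\beta$ is independent of $\bs t_\beta$, closedness implies that all second derivatives of $c_\beta$ within any one family vanish. Integrating repeatedly, we find that the form is $dC$, where $C=\sum_mC_m(\bs t_2,\ldots,\bs t_N)z^m$ has complex coefficients and degree at most one in each family. Multiplying $\tau$ by the gauge factor $\exp(-\sum_mm\,t_{1m}C_m)$ makes every $c_\beta$ zero, and preserves (i) and (ii).

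So \eqref{step} now holds for every $\beta$. Its numerator is a power series in all the variables, and its factorization persists under specialization of $\bs t$. From here on, the kernels $K_{1\beta},K_{\beta1},K_{\beta\beta}$ are taken at $\bs t=0$. By (ii) and \eqref{first}, any set of at most three of the series $K_{1\beta}(z,0)$ is linearly independent. The same holds for the series $K_{\beta1}(0,w)$.

\smallskip
\emph{Step 3: the remaining kernels.} For $S\subset\{2,\ldots,N\}$, let $K^S$ be the kernel $K$ at $\bs t=\sum_{\beta\in S}([\zeta_\beta]_\beta-[\eta_\beta]_\beta)$. By \eqref{step}, each difference $K^S-K^{S\setminus\beta}$ has rank one. Its column and row vectors can be chosen to reduce to $K_{1\beta}(z,0)$ and $K_{\beta1}(0,w)$ when all parameters vanish. So the columns belonging to two or three different indices are independent, and so are the rows.

Put $a_\beta=K_{1\beta}(z,\eta_\beta)$ and $b_\beta=K_{\beta1}(\zeta_\beta,w)$. Performing the two shifts in either order shows that $K^{\{\beta,\gamma\}}-K^\emptyset$ has rank two, with column space $\langle a_\beta,a_\gamma\rangle$ and row space $\langle b_\beta,b_\gamma\rangle$. Hence
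$$K^{\{\beta,\gamma\}}=K^\emptyset-\begin{pmatrix}a_\beta&a_\gamma\end{pmatrix}
\begin{pmatrix}K_{\beta\beta}(\zeta_\beta,\eta_\beta)&k_{\beta\gamma}\\k_{\gamma\beta}&K_{\gamma\gamma}(\zeta_\gamma,\eta_\gamma)\end{pmatrix}^{-1}
\begin{pmatrix}b_\beta\\b_\gamma\end{pmatrix}.$$
The diagonal entries are forced by the condition that the differences from $K^{\{\beta\}}$ and $K^{\{\gamma\}}$ have rank one.

The column of $K^{\{\beta,\gamma\}}-K^{\{\gamma\}}$ is $a_\beta-(k_{\gamma\beta}/K_{\gamma\gamma})a_\gamma$. By \eqref{step}, its direction does not depend on $\zeta_\beta$, so neither does $k_{\gamma\beta}$. The row of $K^{\{\beta,\gamma\}}-K^{\{\beta\}}$ is $b_\gamma-(k_{\gamma\beta}/K_{\beta\beta})b_\beta$, which shows in the same way that $k_{\gamma\beta}$ does not depend on $\eta_\gamma$. Since $a_\beta,a_\gamma$ are independent at the origin, $k_{\gamma\beta}/K_{\gamma\gamma}$ is a power series. It vanishes when $\zeta_\gamma=\eta_\gamma$. Therefore
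$$k_{\gamma\beta}=K_{\gamma\beta}(\zeta_\gamma,\eta_\beta)$$
for a power series $K_{\gamma\beta}$.

With $K_{11}=K^\emptyset$, we now have a full matrix of kernels. Let $\hat\tau$ be the corresponding $N$-component tau function. By \eqref{wick}, $\hat K^S=K^S$ for $|S|\leq2$.

\smallskip
\emph{Step 4: induction on $S$.} Let $|S|\geq3$. Choose distinct $\beta_1,\beta_2,\beta_3\in S$, and put $X_i=K^{S\setminus\beta_i}$. Let $x_i$ be the column of $K^S-X_i$. The column space of $X_i-X_j$ is $\langle x_i,x_j\rangle$, and the $x_i$ are independent. So the lines $\langle x_i\rangle$ are determined by $X_1,X_2,X_3$. Decomposing $X_1-X_2$ along $x_1$ and $x_2$ then determines $K^S$. The same argument applies to $\hat\tau$. By induction, $\hat K^S=K^S$ for all $S$.

\smallskip
\emph{Step 5: the scalar factor.} Let $G$ be the value of $\tau/\hat\tau$ at $\bs t_1=[z]-[w]$, $\bs t_\beta=[\zeta_\beta]-[\eta_\beta]$. By Step 4 it is independent of $z$ and $w$. Apply \eqref{step} to both $\tau$ and $\hat\tau$, at the point where all the shifts other than the $\beta$-th have been made. The left sides agree, and the ratio of the denominators is $G/(G|_{\zeta_\beta=\eta_\beta})$. Hence $\pa_{\zeta_\beta}\pa_{\eta_\beta}\log G=0$. Also, $G|_{\zeta_\beta=\eta_\beta}$ does not depend on $\zeta_\beta$. So in each pair of variables $(\zeta_\beta,\eta_\beta)$, the series $\log G$ is a combination of $1$ and the differences $\zeta_\beta^n-\eta_\beta^n$. This means that $G$ is the value of a gauge factor. By \textbf{U}, $\tau$ is this gauge factor times $\hat\tau$.
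\end{proof}

\end{document}
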